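\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqn}{\mathbb F_{q^n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[On the stability of LP scattered linear sets]{On the stability of the equivalence of Lunardon-Polverino scattered linear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang, Zhou and Zullo determined when a collineation of $\PG(1,q^n)$ maps one Lunardon-Polverino linear set onto another. We show that for $n\ge6$ their conclusion already follows if more than $q^{n-2}+n^3q^{n-5/2}$ points of the first set are mapped into the second. For large $q$ this is about a fraction $1/q$ of the points, and the leading term is best possible. For $n=4,5$ the optimal threshold is asymptotic to $2q^{n-2}$. The proof rests on two general results: a bound for the intersection of two linear sets of arbitrary ranks, and a description of the pairs of maximum scattered linear sets with a large intersection.
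\end{abstract}
\maketitle

\section{Introduction}

Once it is known when two combinatorial objects are isomorphic, one may ask how much of them has to be matched before an isomorphism is forced. For linear sets, this question joins the equivalence problem to the intersection problem.

Let $q$ be a prime power and put $[k]=(q^k-1)/(q-1)$. A $k$-dimensional $\fq$-subspace $U$ of $\fqn^r$ defines the \emph{$\fq$-linear set of rank $k$}
\[L_U=\{\langle u\rangle_{\fqn}: u\in U\setminus\{0\}\}\subseteq\PG(r-1,q^n).\]
The \emph{weight} of a point $P$ in $L_U$ is $\dim_{\fq}(U\cap P)$. If no weight exceeds one, that is, if $|L_U|=[k]$, then $U$ and $L_U$ are \emph{scattered}. A scattered linear set of rank $n$ in $\PG(1,q^n)$ is \emph{maximum scattered}; see \cite{BL}. Two linear sets of the line are \emph{equivalent} if they lie in the same orbit of $\PGamL(2,q^n)$. We write $z$ for the point $\langle(1,z)\rangle$ and $\infty$ for $\langle(0,1)\rangle$. The $n$-dimensional subspaces $U$ with $\infty\notin L_U$ are the graphs $U_f=\{(x,f(x)):x\in\fqn\}$ of $q$-polynomials, and we put $L_f=L_{U_f}$.

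Let $N$ and $\Tr$ be the norm and the trace of $\fqn$ over $\fq$. If $\gcd(s,n)=1$, then $X^{q^s}$ defines the maximum scattered linear set $\{z:N(z)=1\}$. The sets equivalent to it are \emph{of pseudoregulus type}. For $n\ge4$ the binomials
\[f=X^{q^s}+\theta X^{q^{n-s}},\qquad \gcd(s,n)=1,\quad N(\theta)\notin\{0,1\},\]
also define maximum scattered linear sets \cite{LP,LMPT,Sheekey}. The sets equivalent to these are the \emph{Lunardon-Polverino} (LP) linear sets. They exist for all $q>2$.

Tang, Zhou and Zullo \cite[Theorem 3.1]{TZZ} decided when two LP linear sets are equivalent, building on \cite{CMP}. Two further families were treated in \cite{TZ}. Pepe \cite{Pepe} then described the pairs of $n$-dimensional subspaces that define the same linear set of $\PG(1,q^n)$. All these results start from the equality of two point sets.

Much less is known about distinct linear sets. Lavrauw and Van de Voorde \cite{LVdV} proved that an $\fq$-subline not contained in a linear set of rank $m$ meets it in at most $m$ points. For $q>3$ they also proved that two distinct linear sets of rank $3$ on a line share at most $2q+2$ points if $q$ is odd, and at most $2q+3$ if $q$ is even. Barwick, Hui and Jackson \cite{BHJ} recently described the intersections of linear sets of rank $3$ in $\PG(1,q^3)$. For scattered sets, the largest ones are unions of two sublines. In rank $n$, Zini and Zullo \cite{ZZ} gave conditions for certain intersections to be nonempty.

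In this paper we prove a stability version of the theorem of Tang, Zhou and Zullo with an asymptotically optimal threshold. We first extend both bounds of Lavrauw and Van de Voorde to all ranks (Theorem \ref{th:bound}). Next we show that, for $n\ge5$, two distinct maximum scattered linear sets share at most $q^{n-2}+n^3q^{n-5/2}$ points, unless they are defined by subspaces with a common hyperplane (Theorem \ref{th:gap}). For LP linear sets this exception is impossible when $n\ge6$, which gives the main result (Theorem \ref{th:main}). Finally we determine, for every $n\ge4$, the asymptotics as $q\to\infty$ of the largest intersection of two distinct LP linear sets (Theorem \ref{th:number}).

\section{Auxiliary results}

Throughout, $K$ is the algebraic closure of $\fq$, and a vector of $K^k$ is \emph{rational} if it lies in $\fq^k$. Recall that a nonzero form of degree at most $q$ cannot vanish at all rational vectors. We need three known results. The first follows from Moore's determinant \cite[Lemma 3.51]{LN}.

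\begin{lemma}\label{le:moore}
If $c_1,\dots,c_m\in K$ span an $\fq$-space of dimension $\rho$, then the matrix $(c_j^{q^i})_{0\le i<h,\,1\le j\le m}$ has rank $\min\{h,\rho\}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 5.2 and Lemma 2.2]{CM}}]\label{le:CM}
An absolutely irreducible polynomial of degree $d$ in $\fq[X_1,\dots,X_n]$ has at most
\[q^{n-1}+(d-1)(d-2)q^{n-3/2}+5d^{13/3}q^{n-2}\]
rational zeros. Two or more nonzero polynomials of degree at most $d$ in this ring, with no common factor over $K$, have at most $d^2q^{n-2}$ common rational zeros.
\end{lemma}

\begin{lemma}[\cite{Rado}]\label{le:rado}
Let $E_1,\dots,E_h$ be subspaces of a finite-dimensional vector space with $\dim\sum_{i\in I}E_i\ge|I|$ for all $I$. Then there are linearly independent vectors $e_1\in E_1,\dots,e_h\in E_h$.
\end{lemma}

Put $(x,y)\wedge(x',y')=xy'-x'y$, and let $\perp$ denote orthogonality with respect to the form $\Tr(u\wedge v)$ on $\fqn^2$. Every point $P$ satisfies $P^\perp=P$. Hence, if $\dim U=n$, every point has the same weight in $L_U$ and in $L_{U^\perp}$. Moreover $U_f^\perp=U_{\hat f}$, where $\hat f$ is the adjoint of $f=\sum f_iX^{q^i}$. The Dickson matrix $(f_{j-i}^{q^i})_{i,j\in\Z_n}$ of $f$ has the same rank as $f$, and its transpose is the Dickson matrix of $\hat f$.

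\begin{lemma}\label{le:selfdual}
Let $n\ge3$ and let $U\subseteq\fqn^2$ be scattered of dimension $n$. Then $\dim(U\cap\lambda U^\perp)\le n-2$ for all $\lambda\in\fqn^*$.
\end{lemma}
\begin{proof}
For $a\neq0$, the alternating form $B_a(u,v)=\Tr(a(u\wedge v))$ on $U$ has radical $U\cap a^{-1}U^\perp$. Suppose that the assertion fails for $\lambda=a^{-1}$. Then $B_a$ has rank at most one, so $B_a=0$ and $U^\perp=aU$. For $b\notin a\fq$ the radical of $B_b$ is $U\cap(a/b)U$, which is zero because $U$ is scattered. Thus $n$ is even. On a complement of $a\fq$ in $\fqn$, the Pfaffian of $B_b$ is then a form of degree $n/2$ in $n-1>n/2$ variables with no nontrivial zero. This contradicts Chevalley's theorem.
\end{proof}

For $v\in K^2$, let $v^{(i)}$ be obtained by raising both coordinates to the power $q^i$. Given an $\fq$-subspace $U\subseteq\fqn^2$ with basis $u_1,\dots,u_k$, define linear forms $a_i,b_i$ on $K^k$ by
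\[u^{(i)}(y)=\sum_{j=1}^k y_ju_j^{(i)}=(a_i(y),b_i(y)).\]
If $y$ is rational, then $u(y):=u^{(0)}(y)$ lies in $U$ and $u^{(i)}(y)=u(y)^{(i)}$. For $S\subseteq\Z_n$ put
\[V_S=V_S(U)=\langle a_i,b_i:i\in S\rangle_K.\]
The dimension of $V_S$ is unchanged when $S$ is translated, or when $U$ is moved by $\GL(2,q^n)$. If $\infty\notin L_U$, then $a_0,\dots,a_{k-1}$ are independent by Lemma \ref{le:moore}.

For a second subspace $W$ with basis $w_1,\dots,w_m$, define $w^{(i)}(y)$ in the same way, and consider the matrix
\[R_{U,W}(y)=\bigl(u^{(i)}(y)\wedge w_j^{(i)}\bigr)_{0\le i<n,\ 1\le j\le m}.\]
Let $y\ne0$ be rational and let $\langle u(y)\rangle$ have weight $\omega$ in $L_W$. By Lemma \ref{le:moore},
\begin{equation}\label{eq:rank}
\text{the first $h$ rows of $R_{U,W}(y)$ have rank }\min\{h,m-\omega\}.
\end{equation}
If $m\le n$, let $\Phi_{U,W}$ be the determinant of the first $m$ rows. It is a form of degree $m$, and it vanishes at a rational $y\neq0$ if and only if $\langle u(y)\rangle\in L_W$.

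\begin{theorem}\label{th:bound}
Let $L_U$ and $L_W$ be $\fq$-linear sets of $\PG(r-1,q^n)$ of ranks $k$ and $m$, with $2\le k\le m$. If $L_U\not\subseteq L_W$, then
\[|L_U\cap L_W|\le(m-k+2)[k-1].\]
\end{theorem}
\begin{proof}
A general linear map $K^r\to K^2$ has nonzero first coordinate at every nonzero vector of the finite set $U\cup W$, and keeps non-proportional vectors of this set non-proportional. After enlarging $n$, we may therefore assume that $r=2$, $m\le n$ and $\infty\notin L_U$.

If $m-k+2\ge q$, the bound is at least $[k]-1$ and there is nothing to prove. If $L_U$ has no point of weight one, then it is defined by any hyperplane of $U$, so $|L_U|\le[k-1]$. Assume that neither is the case. Note that $\Phi=\Phi_{U,W}$ is nonzero.

Let $X=(X_0,\dots,X_{k-2})$ and consider the linear system
\begin{equation}\label{eq:system}
b_i(y)=X_ia_i(y),\qquad 0\le i\le k-2.
\end{equation}
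Its signed maximal minors form a solution $Y(X)\in K[X]^k$ of degree at most one in each $X_i$. For $z\in L_U$ put $\bar z=(z,z^q,\dots,z^{q^{k-2}})$. By Lemma \ref{le:moore}, $Y(\bar z)=0$ if $z$ has weight at least two. If $z$ has weight one, then $Y(\bar z)$ is a nonzero multiple of a rational $y$ with $\langle u(y)\rangle=z$.

Consider the $y\in K^k$ for which $a_0(y),\dots,a_{k-2}(y)$ and $Y\bigl((b_i(y)/a_i(y))_i\bigr)$ are all nonzero. They form a Zariski open set, which is nonempty because there is a point of weight one. Each such $y$ is proportional to a nonzero value of $Y$. Hence $\Phi(Y(X))$ is a nonzero polynomial. By \eqref{eq:system},
\[\Phi(Y(X))=P(X)\prod_{i=0}^{k-2}a_i(Y(X)),\]
where $P$ is the determinant obtained by replacing $u^{(i)}(Y(X))$ with $(1,X_i)$ in the rows $i\le k-2$. There are $m-k+1$ other rows, so $P$ has degree at most $m-k+2<q$ in each variable. By uniqueness of expansions in base $q$, the polynomial $P(Z,Z^q,\dots,Z^{q^{k-2}})$ is nonzero. Its degree is at most $(m-k+2)[k-1]$.

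It remains to see that $P(\bar z)=0$ for $z\in L_U\cap L_W$. If $z$ has weight at least two in $L_U$, then row $k-1$ of the determinant is zero. Otherwise $\Phi(Y(\bar z))=0$, while every $a_i(Y(\bar z))$ is nonzero.
\end{proof}

\begin{remark}
For $3\le k\le m\le n$, the coefficient $c=m-k+2$ is best possible as $q\to\infty$. Let $\fqn=\fq(\alpha)$ and let $Q\in\fq[X]$ be a product of $c$ distinct monic linear factors. With $A,B,C$ ranging over $\fq[X]$, put
\begin{align*}
U&=\{(x,C(\alpha)):x\in\fq,\ \deg C\le k-2\},\\
W&=\{(A(\alpha),Q(\alpha)B(\alpha)):\deg A\le c-1,\ \deg B\le k-3\}.
\end{align*}
The point $C(\alpha)$ of $L_U$ lies in $L_W$ if and only if $AC=QB$ has a solution with $A\ne0$, that is, if and only if $C$ vanishes at a root of $Q$. Thus $L_U\not\subseteq L_W$ and $|L_U\cap L_W|\ge cq^{k-2}-\binom c2q^{k-3}$.
\end{remark}

The next two lemmas bound the dimensions of the spaces $V_S$ from below.

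\begin{lemma}\label{le:plus1}
Let $U\subseteq\fqn^2$ be scattered of dimension $k\in\{n-1,n\}$. If $S\ne\emptyset$ and $\dim V_S<k$, then $\dim V_S\ge|S|+1$.
\end{lemma}
\begin{proof}
We may assume that $\infty\notin L_U$. Suppose that $\dim V_S\le|S|$. Passing to a subset of size $\dim V_S$ and translating, we may also assume that $S$ is a proper subset of $\{0,\dots,k-1\}$. Let $F$ be the determinant of the forms $b_i-X_ia_i$, $0\le i<k$. In a suitable basis their matrix is block triangular, so
\[F=F_1(X_i:i\in S)\,F_2(X_i:i\notin S).\]
The monomial $X_0\cdots X_{k-1}$ occurs in $F$, so both factors are nonconstant and $F(Z,Z^q,\dots,Z^{q^{k-1}})$ has degree $[k]$. This polynomial vanishes at the $[k]$ points of $L_U$, so its roots are simple. But the factor not involving $X_0$ becomes a nonconstant polynomial in $Z^q$, a contradiction.
\end{proof}

The following proof uses the method of atoms from additive combinatorics; see \cite{Ham}. For a related study of Dickson matrices, see \cite{Pepe}.

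\begin{lemma}\label{le:plus2}
Let $U\subseteq\fqn^2$ be scattered of dimension $n$, with $L_U$ not of pseudoregulus type. If $2\le|S|\le n-2$, then $\dim V_S\ge|S|+2$.
\end{lemma}
\begin{proof}
Put $\kappa(S)=\kappa_U(S)=\dim V_S-|S|$. This function is submodular, and by Lemma \ref{le:plus1} it is positive on the nonempty proper subsets of $\Z_n$. Hence
\begin{equation}\label{eq:submod}
\kappa(A)=\kappa(B)=1,\ A\cap B\ne\emptyset,\ A\cup B\neq\Z_n
\ \Longrightarrow\ \kappa(A\cap B)=\kappa(A\cup B)=1.
\end{equation}
We may assume that $U=U_f$. Then $\kappa_U(S)$ is the rank of the block of the Dickson matrix with rows in $S$ and columns outside $S$. Therefore $\kappa_U(S)=\kappa_{U^\perp}(\Z_n\setminus S)$.

Suppose that the lemma fails. Choose a counterexample $S$, for $U$ or for $U^\perp$, of the smallest size $h$. Then $h\le n/2$. We may assume that $\kappa_U(S)=1$ and $0\in S$. Since $h+1<2h$, there is a nontrivial relation over $\fqn$ of the form
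\begin{equation}\label{eq:relation}
\sum_{i\in S}\bigl(\alpha_ix^{q^i}+\beta_iy^{q^i}\bigr)=0\qquad\text{for all }(x,y)\in U.
\end{equation}
If $S\subseteq e\Z_n$ for a divisor $e>1$ of $n$, then \eqref{eq:relation} puts $U$ inside a proper $\F_{q^e}$-subspace. Then $U^\perp$ contains a nonzero $\F_{q^e}$-subspace, although it is scattered. So $S$ generates $\Z_n$.

If $h=2$, then $S=\{0,d\}$ with $\gcd(d,n)=1$. Now \eqref{eq:relation} reads $l_1(u)=l_2(u)^{q^d}$, for $\fqn$-linear forms $l_1,l_2$ that are not both zero. If they are independent, then $L_U$ is of pseudoregulus type. Otherwise they are multiples of a form $l\neq0$ with $\dim_{\fq}l(U)\le1$, and the point $\ker l$ has weight at least $n-1$. Both cases are excluded, so $h\ge3$.

By \eqref{eq:submod} and minimality, a translate of $S$ that shares two elements with $S$ equals $S$. Suppose that $S+g=S$ with $g\ne0$. For each $s\in S$, the sets $S$ and $S+s$ share $s$ and $s+g$, so they are equal. Then $S$ is a proper subgroup, which is impossible. Hence $|S\cap(S+g)|\le1$ for all $g\neq0$, and so $h(h-1)\le n-1$.

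Take distinct $s_1,s_2,s_3\in S$ and put $A=(S+s_1)\cup(S+s_2)$ and $B=S+s_3$. Then $|A|=2h-1$, and $\kappa(A)=1$ by \eqref{eq:submod}. The set $A\cap B=\{s_1+s_3,s_2+s_3\}$ has $\kappa\ge2$ by minimality. So \eqref{eq:submod} forces $A\cup B=\Z_n$, that is, $n=3h-3$. Then $h(h-1)\le3h-4$, or $(h-2)^2\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:simple}
Let $q\ge n\ge4$, and let $U,W\subseteq\fqn^2$ be scattered of dimension $n-1$. If $L_U=L_W$, then $W=\lambda U$ for some $\lambda\in\fqn^*$.
\end{lemma}
\begin{proof}
Put $k=n-1$ and assume that $\infty\notin L_U$. By \eqref{eq:rank}, $R_{U,W}(y)$ has rank $k-1$ at every rational $y\ne0$. Its minors of order $k$ have degree $k<q$, so they vanish identically. Its kernel over $K(y)$ is therefore spanned by a vector $r=(r_1,\dots,r_k)$ of forms without common factor, of a common degree $e+1\le k-1$. The Frobenius map on coefficients permutes the rows of $R_{U,W}$, so we may take $r$ over $\fq$.

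We have $u^{(i)}(y)\wedge w^{(i)}(r(y))=0$, and $a_i,b_i$ are independent by Lemma \ref{le:plus1}. Hence
\begin{equation}\label{eq:lambda}
w^{(i)}(r(y))=\lambda_i(y)\,u^{(i)}(y),\qquad i\in\Z_n,
\end{equation}
for conjugate forms $\lambda_i$ of degree $e$ over $\fqn$. They are nonzero because $r\ne0$. It suffices to prove that $e=0$, for then $W=\lambda_0U$.

By \eqref{eq:lambda}, $y$ lies in the kernel of $R_{W,U}(r(y))$. This matrix has rank $k-1$, as one sees at a rational $y$ with $r(y)\neq0$. Cramer's rule now shows that $r$ induces a birational map of $\mathbb P^{k-1}$. Change the coordinates $y$ over $K$ so that $y_k$ divides no $\lambda_i$, and put
\[J=\det(r,\partial_1r,\dots,\partial_{k-1}r).\]
Up to sign, $J/r_k^k$ is the Jacobian of $(r_j/r_k)_{j<k}$ with respect to $y_1,\dots,y_{k-1}$. By birationality, $J$ is a nonzero form. Its degree is $ke+1$. Euler's identity gives $y_1J=-y_k\det(r,\partial_kr,\partial_2r,\dots,\partial_{k-1}r)$, so $y_k$ divides $J$.

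\medskip
\noindent\textbf{Claim}: $\lambda_0\cdots\lambda_{n-1}$ divides $J$.
\medskip

Let $\pi$ be an irreducible factor of this product, of multiplicity $\nu$. For $j\ge1$ put $S_j=\{i:\pi^j\mid\lambda_i\}$, so that $\nu=\sum_j|S_j|$. By \eqref{eq:lambda}, $\pi^j$ divides $l(r)$ for every $l\in V_{S_j}(W)$. The $r_h$ have no common factor, so $\dim V_{S_j}(W)<k$. Lemma \ref{le:plus1} therefore gives $\sum_j\dim V_{S_j}(W)\ge\nu+1$.

Choose a basis $l_1,\dots,l_k$ of linear forms adapted to the flag of the spaces $V_{S_j}(W)$. Then $l_h(r)=\pi^{\nu_h}g_h$ for polynomials $g_h$, with $\sum_h\nu_h\ge\nu+1$. Up to a constant, $J$ is the determinant with rows
\[\pi^{\nu_h}(g_h,\partial_1g_h,\dots,\partial_{k-1}g_h)+\nu_h\pi^{\nu_h-1}g_h\,(0,\partial_1\pi,\dots,\partial_{k-1}\pi).\]
The second summands are proportional to each other, so at most one of them occurs in a nonzero term of the multilinear expansion. Thus $\pi^\nu$ divides $J$, and the claim follows.

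Now $y_k\lambda_0\cdots\lambda_{n-1}$ divides $J$. Comparing degrees gives $ne+1\le(n-1)e+1$, so $e=0$.
\end{proof}

\section{Equivalence of Lunardon-Polverino linear sets with a large intersection}

In this section we find all collineations that map a large part of one LP linear set into another. Put
\[T(n,q)=\begin{cases}
2[n-1],&n=4,5;\\
\min\{2[n-1],\ q^{n-2}+n^3q^{n-5/2}\},&n\ge6.
\end{cases}\]
We prove the following two theorems.

\begin{theorem}\label{th:main}
Let $n\ge4$, and let $1\le s,t<n/2$ be coprime to $n$. Let $f=X^{q^s}+\theta X^{q^{n-s}}$ and $g=X^{q^t}+\delta X^{q^{n-t}}$ with $N(\theta),N(\delta)\notin\{0,1\}$. For $\varphi\in\PGamL(2,q^n)$ the following are equivalent.
\begin{itemize}
\item[(a)] $|L_f^\varphi\cap L_g|>T(n,q)$.
\item[(b)] $L_f^\varphi=L_g$.
\item[(c)] $s=t$, and $\varphi$ is a map $z\mapsto dz^\tau$ with $\tau\in\mathrm{Aut}(\fqn)$ and
\begin{equation}\label{eq:cond}
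d^{q^s+1}=(\delta/\theta^\tau)^{q^s},\qquad N(d)\in\{1,\,N(\theta^\tau)^{-1}\}.
\end{equation}
When $n=4$, $\varphi$ may also be $z\mapsto(\theta^q-\theta^{-q^3})/z$ followed by such a map, with $-\theta^{-q^3}$ in place of $\theta$ in \eqref{eq:cond}.
\end{itemize}
In particular, with $w=\gcd(n,2)$, some $\varphi$ satisfies \textup{(a)} if and only if $s=t$ and
\begin{equation}\label{eq:norms}
N_{q^n/q^w}(\delta)=N_{q^n/q^w}(\theta^\tau)^{\pm1}\quad\text{for some }\tau\in\mathrm{Aut}(\fqn).
\end{equation}
\end{theorem}

Call two distinct maximum scattered linear sets \emph{adjacent} if they are defined by $n$-dimensional subspaces $U$ and $W$ with $\dim(U\cap W)=n-1$.

\begin{theorem}\label{th:gap}
Let $n\ge5$, and let $L,L'$ be distinct maximum scattered linear sets of $\PG(1,q^n)$ such that
\begin{equation}\label{eq:large}
|L\cap L'|>q^{n-2}+n^3q^{n-5/2}.
\end{equation}
Then $L$ and $L'$ are adjacent, and $2q^{n-2}\le|L\cap L'|\le2[n-1]$.
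\end{theorem}

\begin{remark}
That (b) holds for some $\varphi$ exactly when $s=t$ and \eqref{eq:norms} holds is \cite[Theorem 3.1]{TZZ}. We include a short independent proof. The value $n=3$, allowed in the arXiv version of \cite{TZZ}, must be left out, because all maximum scattered linear sets of $\PG(1,q^3)$ are equivalent \cite{LVdV}. For $f=g$, part (c) lists the automorphisms of $L_f$. The condition on $N(d)$ is missing from Theorem 3.2 of that version, and it is needed: for odd $n$ and $q$, the map $z\mapsto-z$ preserves $L_f$ only if $N(\theta)=-1$.
\end{remark}

The proofs require four lemmas. The first two concern arbitrary maximum scattered linear sets. By Theorem \ref{th:bound}, the inequality \eqref{eq:large} implies $n^3q^{-1/2}<(q+1)/(q-1)$. For $n\ge5$ this excludes $q=2$, and hence
\begin{equation}\label{eq:qlarge}
\sqrt q>n^3/2.
\end{equation}

\begin{lemma}\label{le:adjacent}
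If $q\ge n\ge4$, then adjacent maximum scattered linear sets share at least $2q^{n-2}$ points.
\end{lemma}
\begin{proof}
The subspaces $H=U\cap W$ and $H'=U^\perp\cap W^\perp$ are scattered of dimension $n-1$. Both $L_H$ and $L_{H'}$ lie in $L_U\cap L_W$, and they are distinct by Lemmas \ref{le:simple} and \ref{le:selfdual}. By Theorem \ref{th:bound}, their union has at least $2[n-1]-2[n-2]=2q^{n-2}$ points.
\end{proof}

\begin{lemma}\label{le:hyperplane}
Let $L=L_U$ and $L'=L_W$ be as in Theorem \ref{th:gap}, with $\dim U=\dim W=n$. If $L$ is not of pseudoregulus type, then $L_H\subseteq L'$ for some hyperplane $H$ of $U$.
\end{lemma}
\begin{proof}
Assume that $\infty\notin L$. The form $\Phi=\Phi_{U,W}$ is nonzero of degree $n$. The Frobenius map permutes the rows of $R_{U,W}$, so after scaling $\Phi$ is defined over $\fq$. It has $1+(q-1)|L\cap L'|$ rational zeros. We have to find a linear factor of $\Phi$ over $\fq$.

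By Lemma \ref{le:CM}, the squarefree part of $\Phi$ has at most $n^2q^{n-2}$ singular rational zeros. A nonsingular rational zero lies on a unique absolutely irreducible component, which is therefore defined over $\fq$. If there were at most one such component, Lemma \ref{le:CM} would give
\[(q-1)|L\cap L'|\le q^{n-1}+n^2q^{n-3/2}+(5n^{13/3}+n^2)q^{n-2}.\]
By \eqref{eq:large} and \eqref{eq:qlarge}, this implies
\[n^3<n^2+\frac{5n^{13/3}+n^2+1}{\sqrt q}+\frac{n^3}{q}<n^2+10n^{4/3}+1,\]
which is false for $n\ge5$. So $\Phi$ has two non-proportional absolutely irreducible factors $\Psi_1,\Psi_2$ over $\fq$, each with a nonsingular rational zero in $\mathbb P^{n-1}$.

Let $\Pi_i\subseteq\mathbb P^{n-1}$ be the subspace $a_i=b_i=0$. For $x=(x_0,\dots,x_{n-3})\in K^{n-2}$, let $\ell_x$ be the subspace
\[b_i=x_ia_i,\qquad 0\le i\le n-3.\]
Let $\xi$ be the rational map $y\mapsto(b_i(y)/a_i(y))_{0\le i\le n-3}$, so that $y\in\ell_{\xi(y)}$.

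\medskip
\noindent\textbf{Claim 1}: For general $x$, the subspace $\ell_x$ is a line that meets $\Pi_0,\dots,\Pi_{n-3}$ in $n-2$ distinct points.
\medskip

Fix $0\le i<j\le n-3$. List the spaces $V_{\{0\}},\dots,V_{\{n-3\}}$, taking $V_{\{i\}}$ and $V_{\{j\}}$ twice. By Lemmas \ref{le:plus1} and \ref{le:plus2}, these $n$ spaces satisfy the hypothesis of Lemma \ref{le:rado}. Hence, for general $x$, the $n$ forms $a_i,b_i,a_j,b_j$ and $b_h-x_ha_h$ ($h\ne i,j$) are independent. So $\ell_x$ is a line disjoint from $\Pi_i\cap\Pi_j$. It meets each $\Pi_i$ with $i\le n-3$, because on $\ell_x$ this subspace is cut out by the single equation $a_i=0$.

\medskip
\noindent\textbf{Claim 2}: Let $Z$ be the hypersurface $\Psi_1=0$ or $\Psi_2=0$. Then $\xi|_Z$ is dominant and generically finite.
\medskip

Let $y_0$ be a nonsingular rational point of $Z$ and put $z=\langle u(y_0)\rangle$. Then $\xi(y_0)=(z,z^q,\dots,z^{q^{n-3}})$. The tangent hyperplane at $y_0$ is rational, so it corresponds to a hyperplane $H_0$ of $U$ containing $u(y_0)$. Since $U$ is scattered, the image of $H_0$ under $v\mapsto(1,z)\wedge v$ has dimension $n-2$. By Lemma \ref{le:moore}, the equations of $\ell_{\xi(y_0)}$ are independent on the tangent hyperplane. Thus $\ell_{\xi(y_0)}$ is a line not contained in that hyperplane, and hence not contained in $Z$. So $\xi|_Z$ has a nonempty finite fibre. As $Z$ is irreducible of dimension $n-2$, the claim follows.

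\medskip
Row $0$ of $R_{U,W}$ vanishes on $\Pi_0$. Hence some $\fq$-irreducible factor $\Theta$ of $\Phi$ vanishes on $\Pi_0$, and so on all the conjugates $\Pi_i$. Since $\xi$ is dominant, $\Theta$ does not vanish identically on a general $\ell_x$. By Claim 1, $\deg\Theta\ge n-2$.

If $\Theta$ is proportional to neither $\Psi_1$ nor $\Psi_2$, then both of these are linear. Otherwise let $\Theta=\Psi_1$, say, and take a general point $y$ of $\Psi_1=0$. It lies on no $\Pi_i$. By Claim 2, the line $\ell_{\xi(y)}$ satisfies Claim 1, and $\Psi_1$ does not vanish identically on it. On this line $\Psi_1$ vanishes at $y$ and at $n-2$ further points. Thus $\deg\Psi_1\ge n-1$, and $\Psi_2$ is linear.
\end{proof}

We turn to LP linear sets, so let $n\ge4$. Let $1\le s<n/2$ be coprime to $n$ and let $\sigma\colon x\mapsto x^{q^s}$. We call $\alpha X^\sigma+\beta X^{\sigma^{-1}}$ an \emph{LP binomial of index $s$} if $\alpha\beta\neq0$ and $N(\alpha)\ne N(\beta)$. The criterion on principal minors in the next proof is a special case of \cite[Theorem 8]{Pepe}.

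\begin{lemma}\label{le:defining}
Let $f=\alpha X^\sigma+\beta X^{\sigma^{-1}}$ be an LP binomial, and let $h=\sum_{i\in\Z_n}h_iX^{\sigma^i}$. Then $L_h=L_f$ if and only if $h=h_1X^\sigma+h_{-1}X^{\sigma^{-1}}$ with
\[h_1h_{-1}^\sigma=\alpha\beta^\sigma,\qquad\{N(h_1),N(h_{-1})\}=\{N(\alpha),N(\beta)\}.\]
In particular, $h$ is then an LP binomial of the same index.
\end{lemma}
\begin{proof}
Let $A_h=(h_{j-i}^{\sigma^i})_{i,j\in\Z_n}$ and $D_h(Z)=\det\bigl(\mathrm{diag}(Z^{q^{si\bmod n}})-A_h\bigr)$. This polynomial is monic of degree $[n]$, and its roots in $\fqn$ are the points of $L_h$. Its coefficients are, up to sign, the principal minors of $A_h$. Since $|L_f|=[n]$, we have $L_h=L_f$ if and only if $A_h$ and $A_f$ have the same principal minors.

Suppose that they do. The minors of orders one and two give $h_0=0$, $h_1h_{-1}^\sigma=\alpha\beta^\sigma$, and $h_jh_{-j}=0$ for $2\le j\le n-2$. Suppose that $h_j$ or $h_{-j}$ is nonzero for some such $j$, and take $j$ minimal. The principal submatrix of $A_h$ on $\{0,\dots,j\}$ is tridiagonal apart from exactly one nonzero corner entry. Its determinant differs from the corresponding minor of $A_f$ by the nonzero term of a single $(j+1)$-cycle, a contradiction. So $h=h_1X^\sigma+h_{-1}X^{\sigma^{-1}}$.

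For such an $h$, the proper principal minors of $A_h$ depend only on $h_1h_{-1}^\sigma$. The determinant is the sum of a function of $h_1h_{-1}^\sigma$ and of $(-1)^{n-1}(N(h_1)+N(h_{-1}))$. Two pairs with the same sum and the same product coincide, so both directions follow.
\end{proof}

\begin{lemma}\label{le:rigid}
Let $f,g$ be LP binomials of indices $s,t$, and let $M\in\GL(2,q^n)$.
\begin{itemize}
\item[(i)] If $M(U_f)=U_g$, then $s=t$. Moreover $M$ is diagonal, or $n=4$ and $M$ is antidiagonal.
\item[(ii)] If $n\ge6$, then $\dim(M(U_f)\cap U_g)\ne n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Composing $M$ with a diagonal matrix, we may assume that $f=X^\sigma+\theta X^{\sigma^{-1}}$. Write $g=\alpha X^{\sigma^e}+\beta X^{\sigma^{-e}}$ with $1\le e<n/2$ and $\gcd(e,n)=1$. Then $s=t$ if and only if $e=1$. Let $M(x,y)=(ax+by,cx+dy)$. In this proof only, a subscript $i$ denotes the image under $\sigma^i$. The vector $M(x,f(x))$ lies in $U_g$ if and only if $E(x)=0$, where
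\begin{equation}\label{eq:E}
\begin{split}
E(x)={}&\alpha\,(b_e\theta_ex_{e-1}+a_ex_e+b_ex_{e+1})\\
&+\beta\,(b_{-e}\theta_{-e}x_{-e-1}+a_{-e}x_{-e}+b_{-e}x_{-e+1})-d\theta x_{-1}-cx_0-dx_1.
\end{split}
\end{equation}

(i) Here $E=0$. If $b=0$, then $a\ne0$, the coefficient of $x_e$ forces $e=1$, and that of $x_0$ gives $c=0$. Let $b\ne0$. If $n>2e+2$, then $x_{e+1}$ occurs only once in \eqref{eq:E}. If $e\ge3$, the same is true of $x_{e-1}$. This leaves $(n,e)=(5,2)$ and $(4,1)$.

For $(5,2)$, the coefficients of $x_1,x_4,x_2,x_3$ give
\[\alpha b_2\theta_2=d,\quad \beta b_3=d\theta,\quad \alpha a_2=-\beta b_3\theta_3,\quad \beta a_3=-\alpha b_2.\]
Hence $a_2=-b_2\theta_0\theta_2\theta_3$ and $a_3=-b_3/(\theta_0\theta_2)$. From $a_3=a_2^\sigma$ we get $N(\theta)=1$, a contradiction.

For $(4,1)$, the coefficients of $x_2,x_1,x_3$ give
\[\alpha b_1=-\beta b_3\theta_3,\quad\alpha a_1=d,\quad\beta a_3=d\theta.\]
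If $a\ne0$, then $\theta a_1/a_3=\beta/\alpha=-b_1/(b_3\theta_3)$. Taking norms to $\F_{q^2}$ gives $N(\theta)=1$ again. So $a=d=0$.

(ii) Suppose that $E$ has rank one, so $E(x)=\gamma\Tr(\eta x)$ with $\gamma\eta\ne0$. Then every $x_i$ occurs in \eqref{eq:E}, which gives $n\le2e+3$. Since $x_2$ occurs and $n\ge6$, we also have $e\le3$. Thus $(n,e)$ is $(7,2)$, $(7,3)$ or $(8,3)$. Interchanging $f$ and $g$ turns the first case into the second, because $2\cdot3\equiv-1\pmod 7$. In the other two cases, the coefficients of $x_1$ and $x_{-1}$ are $-d=\gamma\eta_1$ and $-d\theta=\gamma\eta_{-1}$. Hence $N(\theta)=1$, a contradiction.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{th:gap}]
By Theorem \ref{th:bound}, Lemma \ref{le:adjacent} and \eqref{eq:qlarge}, it suffices to prove adjacency. Write $L=L_U$ and $L'=L_W$ with $\dim U=\dim W=n$.

\medskip
\noindent\textbf{Case 1:} neither set is of pseudoregulus type. By Lemma \ref{le:hyperplane}, each of $U$, $W$ and $W^\perp$ has a hyperplane whose linear set lies in $L\cap L'$. If these three linear sets were distinct, Theorem \ref{th:bound} would give
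\[3[n-1]-6[n-2]\le|L\cap L'|\le2[n-1],\]
which is false for $q\ge6$. So two of them coincide, and by Lemma \ref{le:simple} the corresponding hyperplanes differ by a scalar. By Lemma \ref{le:selfdual}, these are not the hyperplanes of $W$ and $W^\perp$. Hence $U$ shares a hyperplane with some $\lambda W$ or $\lambda W^\perp$, and both of these define $L'$.

\medskip
\noindent\textbf{Case 2:} exactly one set, say $L'$, is of pseudoregulus type. We may assume that $L'=\{z:N(z)=1\}$. Take $H$ from Lemma \ref{le:hyperplane}, and let $a_i,b_i$ be the linear forms attached to $H$. They are nonzero, and $\prod_ia_i=\prod_ib_i$ at all rational vectors. Since $q\ge n$, this is an identity. By unique factorization, $b_0=ca_j$ for some $j$ and some $c\in\fqn^*$. Thus $H\subseteq U_h$, where $h=cX^{q^j}$. The inequality $|L_h|\ge[n-1]$ forces $\gcd(j,n)=1$. Then $L_h=\{z:N(z)=N(c)\}$ meets $L'$, so $L_h=L'$.

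\medskip
\noindent\textbf{Case 3:} both sets are of pseudoregulus type. We may assume that $L$ has equation $N(z)=1$ and $L'$ has equation $N\bigl((az+b)/(cz+d)\bigr)=1$, with $ad\ne bc$. The zero or the pole of this fraction lies outside $\{0,\infty\}$, for otherwise $L$ and $L'$ are equal or disjoint. Let $\chi$ be a multiplicative character of $\fqn$ of order $q-1$. Then
\[(q-1)^2|L\cap L'|=\sum_{i,j=1}^{q-1}\ \sum_{z\in\fqn}\chi\bigl(z^i(az+b)^j(cz+d)^{(q-2)j}\bigr).\]
The polynomial inside $\chi$ has at most three distinct roots. Unless $i=j=q-1$, one of them has multiplicity not divisible by $q-1$, so by Weil's bound \cite[Theorem 5.41]{LN} the inner sum has modulus at most $2q^{n/2}$. Hence
\[|L\cap L'|\le\frac{q^n}{(q-1)^2}+2q^{n/2}\le q^{n-2}+6q^{n-5/2},\]
which contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $\varphi$ as $z\mapsto z^\tau$ followed by the projectivity of a matrix $M$. Then $L_f^\varphi$ is defined by $M(U_{\bar f})$, where $\bar f=X^\sigma+\theta^\tau X^{\sigma^{-1}}$.

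Clearly (b) implies (a). Suppose that (a) holds and (b) does not. Theorem \ref{th:bound} gives $|L_f^\varphi\cap L_g|\le2[n-1]$, so $n\ge6$ and \eqref{eq:large} holds. By Theorem \ref{th:gap}, the two sets are defined by subspaces meeting in dimension $n-1$. By Lemma \ref{le:defining}, these subspaces are $M(U_h)$ and $U_{h'}$ for LP binomials $h,h'$. This contradicts Lemma \ref{le:rigid}(ii).

If (b) holds, then by Lemma \ref{le:defining} the subspace $M(U_{\bar f})$ is the graph of an LP binomial of index $t$. By Lemma \ref{le:rigid}(i), $s=t$ and $M$ is diagonal or, for $n=4$, antidiagonal. So in comparing (b) with (c) we may assume this. If $M$ is diagonal, then $\varphi(z)=dz^\tau$ and $L_f^\varphi=L_{d\bar f}$. By Lemma \ref{le:defining}, this set equals $L_g$ if and only if \eqref{eq:cond} holds. For $n=4$, put $\theta'=-\theta^{-q^3}$ and $f'=X^q+\theta'X^{q^3}$. As observed in \cite{TZZ}, $f'(f(x))=(\theta^q-\theta^{-q^3})x$, and the constant is nonzero because $N(\theta)\ne1$. Hence $z\mapsto(\theta^q-\theta^{-q^3})/z$ maps $L_f$ onto $L_{f'}$. This reduces the antidiagonal case to the diagonal one, so (b) and (c) are equivalent.

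For the last assertion, write $N_w=N_{q^n/q^w}$ and assume \eqref{eq:cond}. If $n$ is odd, then $N(\delta)=N(d)^2N(\theta^\tau)=N(\theta^\tau)^{\pm1}$. If $n$ is even, then $N(d)=N_2(\delta/\theta^\tau)$, so $N_2(\delta)$ is $N_2(\theta^\tau)$ or $N_2(\theta^{\tau q})^{-1}$. For $n=4$ we also have $N_2(\theta')=N_2(\theta^q)^{-1}$. Thus (c) implies \eqref{eq:norms}.

Conversely, let $s=t$ and $N_w(\delta)=N_w(\theta^\tau)$. By Hilbert's Theorem 90, $(\delta/\theta^\tau)^\sigma=\eta^{\sigma^2-1}$ for some $\eta$, and $d=\eta^{\sigma-1}$ satisfies \eqref{eq:cond}. The other sign reduces to this one, because $L_f=L_{\hat f}$ and $\hat f=\theta^\sigma(X^\sigma+\theta^{-\sigma}X^{\sigma^{-1}})$.
\end{proof}

\section{The number of common points of two Lunardon-Polverino linear sets}

In this section we show that $T(n,q)$ has the optimal leading term for every $n$. Let $\mu(n,q)$ be the largest number of common points of two distinct LP linear sets of $\PG(1,q^n)$. It is the smallest value that can replace $T(n,q)$ in Theorem \ref{th:main}.

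\begin{theorem}\label{th:number}
Let $n\ge4$ and $q>2$. Then
\[[n-1]<\mu(n,q)\le T(n,q)\le2[n-1].\]
If $n\in\{4,5\}$ and $q\ge8$, then $\mu(n,q)\ge2q^{n-2}$. Consequently,
\[\lim_{q\to\infty}\frac{\mu(n,q)}{q^{n-2}}=\begin{cases}2,&n=4,5;\\1,&n\ge6.\end{cases}\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{th:main}. Let $L=L_f$ for an LP binomial $f$. Since $|L|=[n]$ is prime to $q$, we have $L+c\ne L$ for all $c\in\fqn^*$. The average of $|L\cap(L+c)|$ over these $c$ is
\[\frac{[n]([n]-1)}{q^n-1}=\frac{q}{q-1}[n-1]>[n-1].\]

Now let $n\in\{4,5\}$ and $q\ge8$. Choose $\theta,\beta\in\fq^*$ and $\gamma$ as follows.
\begin{itemize}
\item If $n=4$, take $\theta^4\ne1$, $\beta^4\ne1$ and $\beta\notin\{\theta,-1/\theta\}$, and put $\gamma=1+\beta\theta$.
\item If $n=5$, take $\theta^5\ne1$, $\theta\ne-1$ and $\beta=1/\theta$, and put $\gamma=1$.
\end{itemize}
Then $f=X^q+\theta X^{q^{n-1}}$ and $g=X^q+\beta X^{q^{n-1}}$ are LP binomials. Let $M(x,y)=(ax+y,cx+dy)$, where
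\[a=\frac{\gamma(1-\theta)}{\beta-\theta},\qquad c=\theta+\beta-\gamma,\qquad d=\frac{\gamma(1-\beta)}{\beta-\theta}.\]
For $n=4$ and $n=5$ respectively, $\det M$ equals
\[\frac{(1-\theta)(1-\beta)(1+\theta^2)(1+\beta^2)}{(\beta-\theta)^2}
\qquad\text{and}\qquad
-\frac{1+\theta+\theta^2+\theta^3+\theta^4}{\theta(1+\theta)^2},\]
so $M$ is invertible. The map \eqref{eq:E} becomes
\[x^{q^2}+(a-d)x^q+(\theta+\beta-c)x+(a\beta-d\theta)x^{q^{n-1}}+\beta\theta x^{q^{n-2}}=\gamma\Tr(x).\]
Hence $\dim(M(U_f)\cap U_g)=n-1$. As $M$ is neither diagonal nor antidiagonal, Theorem \ref{th:main} shows that $M(U_f)$ and $U_g$ define distinct linear sets. By Lemma \ref{le:adjacent}, they share at least $2q^{n-2}$ points.
\end{proof}

Thus $T(n,q)$ is within a factor of two of the optimal threshold for all $n$ and $q$, and is asymptotic to it for each fixed $n$. We have not determined the exact value of $\mu(n,q)$. In particular, we do not claim that the error term $n^3q^{n-5/2}$ is sharp. It improves on the bound $2[n-1]$ only when $q$ exceeds roughly $n^6$.

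\end{document}
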